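# Multiscale bases without logarithmic oversampling: a dichotomy between two and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hou approximate solutions of elliptic equations with rough coefficients from averages over cubes of side $h$, one in each cell of a mesh of size $H$. Their theorem needs basis functions supported on about $\log(1/H)$ layers of cells, and its bounds blow up as $h\to0$. We prove that in two dimensions a *fixed* number of layers gives the optimal errors, uniformly in $h$, with a stable basis. In three dimensions, $\log(1/H)$ layers are necessary and sufficient for recovery. For Galerkin approximation in dimension $d\ge3$, $O(\log\log(1/H))$ functions per node suffice, and in general no bounded number does. The best previous bound was $O(\log^{d-1}(1/H))$.

## 1. Introduction

### 1.1 Setting

Let $\Omega=(0,1)^d$, $d\ge2$, and $\mathcal L=-\nabla\cdot A\nabla$, where $A$ is symmetric and measurable with
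$$K^{-1}I\le A\le KI .$$
After multiplication by a constant, this includes the scalar coefficients of [CH], with $K=\sqrt{a_{\max}/a_{\min}}$. Put $\mathcal D=\{u\in H_0^1(\Omega):\mathcal Lu\in L^2(\Omega)\}$. We write $\|\cdot\|_S$ for the norm of $L^2(S)$, and omit $S=\Omega$.

Let $H=1/N$ with $N\in\mathbb N$, and divide $\overline\Omega$ into closed cubes $\omega_i$ of side $H$, called cells. Let $\omega_i^l$ be $\omega_i$ together with $l$ surrounding layers of cells. The datum $\mu_i(u)$ is the average of $u$ over the cube of side $h\le H$ concentric with $\omega_i$. For $d\le3$, functions in $\mathcal D$ are continuous, and we also allow $h=0$, meaning point values.

A *cardinal basis with $l$ layers* is a family of continuous functions $\psi_i\in H_0^1(\Omega)$, supported in $\omega_i^l$, with $\mu_j(\psi_i)=\delta_{ij}$. It gives two approximations of $u$: the *recovery* $\sum_i\mu_i(u)\psi_i$, and the *Galerkin solution* in the span of the $\psi_i$. For the error $e$ of either, the goal is
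$$\|\nabla e\|+H^{-1}\|e\|\le CH\|\mathcal Lu\|\qquad\text{for all }u\in\mathcal D. \tag{1}$$
By Weyl's law, no space of dimension $O(H^{-d})$ has a better order.

### 1.2 Previous results

The main theorem of Chen and Hou [CH, §2.4] concerns the energy-minimizing cardinal basis for $d\le3$. It bounds both energy errors by
$$C\Big(H\rho+\min\{\beta^{l/2}\rho,1\}\,\min\{l^{d/2}H^{-1},\,H^{-1-d/2}\rho^{-1}\}\Big)\|\mathcal Lu\|,$$
and gives corresponding $L^2$ bounds. Here $\rho=\log^{1/2}(1+H/h)$ for $d=2$, $\rho=(H/h)^{1/2}$ for $d=3$, and $1-\beta\simeq1/\rho$. This yields (1) when $h/H$ is fixed and $l\simeq\log(1/H)$.

The same logarithm appears in localized orthogonal decomposition [MP, HeP] and in gamblets [O]. For point values and $d\le3$, the globally supported rough polyharmonic splines have energy error $O(H)$ [OZB].

Alternatively, one can fix the supports and use several functions per node. The number known to give (1) was first about $\log^{d+1}(1/H)$ [GGS, BL], and then $\log^d(1/H)$ [Ma].

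The best result I know of is the local width bound $\exp(-cn^{1/(d-1)})$ of Hauck, Ma and Peterseim [HMP], who also credit a proof by Jin. It gives $O(\log^{d-1}(1/H))$ functions per node. It also proves the local super-localization rate conjectured in [HaP], which corresponds to $l\simeq\log^{(d-1)/d}(1/H)$ layers.

Ye [Y] proved that bounded supports and bounded multiplicity cannot give uniform convergence if each basis function depends on $A$ only within boundedly many layers. He leaves open the *support-only problem*: can such a basis achieve (1) if it may depend on all of $A$?

### 1.3 New results

Unless stated otherwise, constants depend only on $d$ and $K$.

**Theorem 1 (no logarithm in the plane).** Let $d=2$. There is $L=L(K)$ such that the following hold for all $A$, $H$ and $0\le h\le H$.

(a) There is a cardinal basis with $L$ layers whose recovery and Galerkin errors satisfy (1).

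(b) This basis satisfies $C^{-1}H|c|\le\|\sum_ic_i\psi_i\|\le CH|c|$, where $|c|$ is the Euclidean norm. Its stiffness matrix has $O(1)$ nonzero entries per row and condition number $O(H^{-2})$.

(c) There is also a Galerkin space satisfying (1) with at most $4K+1$ functions per node, each supported in the cells touching that node.

Both constructions need only $2\lfloor2K\rfloor$ global solutions of a homogeneous elliptic equation. The same solutions serve for every $H$ and $h$.

**Theorem 2 (recovery in three dimensions).** Let $d=3$. For all $A$, $H$ and $0\le h\le H$, there is a cardinal basis with at most $C\log(2/H)$ layers whose recovery and Galerkin errors satisfy (1).

**Theorem 3 (a double logarithm for Galerkin spaces).** Let $d\ge3$ and $\Lambda=\log\log(16/H)$. There are Galerkin spaces satisfying (1) that are spanned, respectively, by:

(a) at most $C\Lambda$ functions per node, each supported in the cells touching that node;

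(b) at most $H^{-d}$ functions in total, each with support of diameter at most $C\Lambda^{1/d}H$.

There is $\varepsilon_d>0$ such that $\Lambda$ can be replaced by $1$ when $K\le1+\varepsilon_d$.

**Theorem 4 (lower bounds).** Let $d\ge3$. There are $K_0,\gamma,c>0$, depending only on $d$, such that the following hold with *scalar* coefficients $K_0^{-1}\le a\le K_0$.

(a) Let $N\ge16$, $0<h\le H$ and $0\le l\le N/8$. There are $a$ and $0\ne u\in\mathcal D$ such that, for all $\psi_i\in H^1_0(\Omega)$ supported in $\omega_i^l$,
$$\Big\|\nabla\Big(u-\sum_i\mu_i(u)\psi_i\Big)\Big\|\ge c\,e^{-2\pi l}H^{1-\gamma}\|\mathcal Lu\|.$$
Hence recovery with accuracy (1) requires $l\ge\frac{\gamma}{2\pi}\log(1/H)-O(1)$.

(b) Let $J,\Gamma\in\mathbb N$. For every sufficiently small $H$ there is $a$ such that every subspace $V\subset H_0^1(\Omega)$ with $\dim V|_{\omega_i}\le J$ for all $i$ satisfies
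$$\sup_{0\ne u\in\mathcal D}\ \inf_{v\in V}\frac{\|\nabla(u-v)\|}{\|\mathcal Lu\|}\ge\Gamma H .$$

Theorem 1 keeps the data and the recovery formula of [CH] and changes the basis. It removes both the logarithm and the factor $\rho$. Theorem 2 is comparatively routine; it is included because Theorem 4(a) shows that it is sharp.

Theorems 1, 3 and 4(b) answer the support-only problem on Cartesian meshes of the cube. The answer is yes for $d=2$. For $d\ge3$ it is yes at small contrast and no at large contrast. I do not determine the critical contrast, nor whether $\log\log(1/H)$ is the exact growth rate.

The bases in Theorems 1 and 3 depend nonlocally on $A$. By [Y], this is unavoidable in Theorem 1. All auxiliary problems are assumed to be solved exactly.

**Origin of the ideas.** We glue by the partition of unity method [BM]. Section 3 uses higher-degree analogues of harmonic coordinates [OZ, AN], in the spirit of Bers's formal powers [B] and the polynomial-growth solutions of [AL]. Section 5 uses a determinant argument of the type found in [LW, HMP]. Section 6 uses the mode transfer of Pliś and Miller [P, Mi]; see [KLP] for a recent account.

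## 2. Preliminaries

We dilate by the factor $N$. Thus $\Omega=(0,N)^d$, the cells are unit cubes, and the nodes $z$ range over $\{0,\dots,N\}^d$. With $f=\mathcal Lu$, estimate (1) becomes
$$\|\nabla e\|+\|e\|\le C\|f\|.$$
By Céa's lemma and the Aubin–Nitsche argument, a Galerkin space $V$ satisfies this as soon as $\inf_{v\in V}\|\nabla(u-v)\|\le C\|f\|$ for all $u\in\mathcal D$. Friedrichs' inequality gives $\|\nabla u\|\le CN\|f\|$ and $\|u\|\le CN^2\|f\|$.

Write $Q_R(z)=z+(-R,R)^d$. We call $v$ *$A$-harmonic* if $\mathcal Lv=0$. On concentric balls we use Caccioppoli's inequality
$$\|\nabla v\|_{B_R}\le C\big(R^{-1}\|v\|_{B_{2R}}+R\|\mathcal Lv\|_{B_{2R}}\big). \tag{2}$$
For $d\le3$ we also use the De Giorgi–Nash estimate [GT, Theorem 8.24]: for some $\alpha=\alpha(K)\in(0,1)$,
$$\sup_{B_R}|v|+R^\alpha[v]_{C^\alpha(B_R)}\le C\big(R^{-d/2}\|v\|_{B_{2R}}+R^{2-d/2}\|\mathcal Lv\|_{B_{2R}}\big). \tag{3}$$

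**Reflection.** Let $G$ be the group generated by the reflections in the faces of $\Omega$. For $g\in G$ set
$$A(gx)=Dg\,A(x)\,Dg^T,\qquad u(gx)=(\det Dg)\,u(x).$$
Extend $f$ and all data vectors $(c_i)$ oddly in the same way. Then $\mathcal Lu=f$ in $\mathbb R^d$, because the antisymmetrization of a test function restricts to an element of $H_0^1(\Omega)$.

If $|w|$ is $G$-invariant, it is $2N$-periodic. Summing over a full period gives
$$\sum_z\|w\|_{Q_R(z)}^2\le CR^d\|w\|^2\qquad(R\ge1). \tag{4}$$

**Gluing.** Let $\lambda_z$ be the multilinear hat function at $z$, and let $G_z$ be the stabilizer of $z$ in $G$. Put
$$\Pi_zv=|G_z|^{-1}\sum_{g\in G_z}(\det Dg)\,v\circ g .$$
For $v\in H^1(Q_1(z))$, the function $\Pi_zv$ is odd across each face of $\Omega$ containing $z$. Hence $\lambda_z\Pi_zv\in H_0^1(\Omega)$. Since $\Pi_zu=u$, we have $u-\sum_z\lambda_z\Pi_zv_z=\sum_z\lambda_z\Pi_z(u-v_z)$, and so
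$$\Big\|u-\sum_z\lambda_z\Pi_zv_z\Big\|_{H^1(\Omega)}^2\le C\sum_z\|u-v_z\|^2_{H^1(Q_1(z))}. \tag{5}$$

Define $\|w\|_{*,z}=\|w\|_{H^1(Q_1(z))}+\sup_{Q_1(z)}|w|$.

**Lemma 5 (assembly).** Let $d\le3$ and $l\in\mathbb N$. Suppose each $R_z$ is a linear map from data on the cells in $\overline{Q_l(z)}$ to $H^1(Q_1(z))\cap C(\overline{Q_1(z)})$, and
$$\sum_z\|u-R_z\mu(u)\|_{*,z}^2\le C\|f\|^2\qquad(u\in\mathcal D). \tag{6}$$
Then there is a cardinal basis with $l$ layers whose recovery and Galerkin errors satisfy (1).

*Proof.* Let $b_j$ be the multiple of $\mathbf 1_{\omega_j}\prod_k|\sin\pi x_k|$ with $\mu_j(b_j)=1$. The multiplier is at most $(\pi/2)^d$ for every $h$. Define
$$Sc=\sum_z\lambda_z\Pi_zR_zc,\qquad \sum_ic_i\psi_i=Sc+\sum_j\big(c_j-\mu_j(Sc)\big)b_j . \tag{7}$$
Then $\mu_j(\psi_i)=\delta_{ij}$. If a reflected copy of $\omega_i$ lies in $\overline{Q_l(z)}$ for a node $z$, then so does $\omega_i$. Hence $\psi_i$ is supported in $\omega_i^l$.

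The recovery error is $e_0-\sum_j\mu_j(e_0)b_j$, where $e_0=\sum_z\lambda_z\Pi_z(u-R_z\mu(u))$. By (6),
$$\|e_0\|_{H^1(\Omega)}^2+\sum_j\sup_{\omega_j}|e_0|^2\le C\|f\|^2 .$$
This proves the recovery bound, and the Galerkin bound follows. ∎

The next lemma shows that local accuracy $O(H)$ on a fixed patch is not needed. A fixed algebraic rate in the distance to the source is enough.

**Lemma 6 (summation over scales).** Fix $r\ge\sqrt d$ and $s>1+d/2$. Write $D_k=B(z,2^kr)$, and let $k_*\ge0$ be the least integer with $2^{k_*}r\ge N$. For each node, let $W_z\subset H^1(D_0)$ be a space of $A$-harmonic functions containing the constants. Assume that
$$\inf_{p\in W_z}\|\nabla(v-p)\|_{D_0}\le C_12^{-ks}\|\nabla v\|_{D_k} \tag{8}$$
for $1\le k\le k_*$ and all $A$-harmonic $v\in H^1(D_k)$. Then for each $u\in\mathcal D$ there are $p_z\in W_z$ with
$$\sum_z\|u-p_z\|^2_{H^1(B(z,r))}\le C\|f\|^2,\qquad C=C(d,K,r,s,C_1). \tag{9}$$
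In particular, the Galerkin space $\sum_z\lambda_z\Pi_zW_z$ satisfies (1).

*Proof.* We may assume $C_1\ge1$, so that (8) also holds for $k=0$. Let $w_{z,k}\in H_0^1(D_k)$ solve $\mathcal Lw_{z,k}=f$. Then $\|\nabla w_{z,k}\|_{D_k}\le C2^k\|f\|_{D_k}$. Put
$$v_{z,k}=w_{z,k+1}-w_{z,k}\quad(k<k_*),\qquad v_{z,k_*}=u-w_{z,k_*}.$$
Each $v_{z,k}$ is $A$-harmonic in $D_k$, and $u=w_{z,0}+\sum_kv_{z,k}$ on $D_0$. By (4), together with $\|\nabla u\|\le C2^{k_*}\|f\|$ when $k=k_*$,
$$\Big(\sum_z\|\nabla v_{z,k}\|_{D_k}^2\Big)^{1/2}\le C2^{k(1+d/2)}\|f\| .$$
Approximate each $v_{z,k}$ by (8), and let $p_z$ be the sum of the approximants. Minkowski's inequality gives
$$\Big(\sum_z\|\nabla(u-p_z)\|^2_{D_0}\Big)^{1/2}\le C\Big(1+\sum_{k\ge0}2^{k(1+d/2-s)}\Big)\|f\|\le C\|f\|.$$
Adjust the constant in $p_z$ and apply Poincaré's inequality to obtain (9). The last claim follows from (5). ∎

## 3. The plane: proof of Theorem 1

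### 3.1 A Taylor theorem for measurable coefficients

In this subsection $A$ is defined on $\mathbb R^2=\mathbb C$ and equals $I$ outside some disc. We fix $n\ge1$. Constants depend only on $K$ and $n$, and not on the disc.

An $A$-harmonic function $v$ on a disc or on $\mathbb C$ has a conjugate $\tilde v$, unique up to a constant. Its gradient is $A\nabla v$ rotated by $\pi/2$. The conjugate is harmonic for $A/\det A$, which has the same ellipticity bounds. The map $F=v+i\tilde v$ satisfies
$$|\nabla v|^2+|\nabla\tilde v|^2\le(K+K^{-1})\,A\nabla v\cdot\nabla v=(K+K^{-1})\det DF,$$
so it is $K$-quasiregular. The maps $F$ arising in this way form a real vector space.

We use two classical facts [AIM, Chapters 3 and 5].

* **Stoilow factorization.** A $K$-quasiregular map on a domain $D$ has the form $g\circ\chi$, where $\chi:\mathbb C\to\mathbb C$ is an orientation-preserving $K$-quasiconformal homeomorphism and $g$ is holomorphic on $\chi(D)$. In particular, the argument principle holds for such maps.
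* **Quasisymmetry.** Every such $\chi$ satisfies
$$\frac{|\chi(x)-\chi(x_0)|}{|\chi(y)-\chi(x_0)|}\le C_K\max\{t^K,t^{1/K}\},\qquad t=\frac{|x-x_0|}{|y-x_0|}. \tag{10}$$

Let $\mathcal P_n$ be the space of $A$-harmonic functions $p$ on $\mathbb C$ such that $\nabla(p-q)\in L^2(\mathbb C)$ for some harmonic polynomial $q$ of degree at most $n$. Let $\mathcal F_n$ consist of all maps $p+i\tilde p$ with $p\in\mathcal P_n$ and $\tilde p$ any conjugate.

**Lemma 7.** We have $\dim\mathcal P_n=2n+1$. Every $P\in\mathcal F_n$ has a Stoilow factorization $g\circ\chi$ in which $g$ is a polynomial of degree at most $n$. Arbitrary complex values at $n+1$ distinct points are interpolated by exactly one $P\in\mathcal F_n$.

*Proof.* Let $P=p+i\tilde p=g\circ\chi$, and write $q=\operatorname{Re}Q$ with $Q$ a complex polynomial. Near infinity, $P$ is holomorphic and $P'-Q'\in L^2$. The Laurent series of $P'-Q'$ therefore contains only powers $\le-2$, so $P-Q$ is bounded.

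If $Q$ is constant, Liouville's theorem shows that $g$ is constant. Otherwise $|g|\to\infty$ at infinity, so $g$ is a polynomial. Its degree is the winding number of $P$ on large circles, which is $\deg Q\le n$.

Conversely, given $q$, the Lax–Milgram lemma gives $w$ with $\nabla w\in L^2(\mathbb C)$ and $\mathcal Lw=\nabla\cdot((A-I)\nabla q)$. Then $q+w\in\mathcal P_n$. So the map $p\mapsto\nabla q$ has rank $2n$, and its kernel consists of the constants.

It follows that $\dim\mathcal P_n=2n+1$ and $\dim_{\mathbb R}\mathcal F_n=2n+2$. A nonzero $P$ has at most $n$ zeros. Evaluation at $n+1$ points is therefore injective, hence bijective. ∎

**Proposition 8.** Let $B_r\subset B_R$ be concentric discs with any center, and let $v\in H^1(B_R)$ be $A$-harmonic. There is $p\in\mathcal P_n$ with
$$\|\nabla(v-p)\|_{B_r}\le C(r/R)^{(n+1)/K}\|\nabla v\|_{B_R}.$$

*Proof.* Take the center as the origin and put $\delta=C_K(4r/R)^{1/K}$. We may assume $r\le R/8$ and $\delta\le1/2$, since otherwise $p=0$ works. Subtract constants so that $F=v+i\tilde v$ has mean zero on $B_R$. By (3) and Poincaré's inequality,
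$$M:=\sup_{B_{R/2}}|F|\le C\|\nabla v\|_{B_R}.$$
Let $P=p+i\tilde p\in\mathcal F_n$ interpolate $F$ at $n+1$ distinct points of $B_r$.

*Step 1: $|P|\le CM$ on $B_{R/2}$.* Suppose that $|P|>M$ on a whole circle $|x|=\varrho$ with $R/4\le\varrho\le R/2$. Then $P$ and $P-F$ have the same winding number on that circle. The first winding number is at most $n$ and the second is at least $n+1$, a contradiction.

Hence there are points $y_0,\dots,y_n$ with $|y_j|=R/4+jR/(4n)$ and $|P(y_j)|\le M$. Write $P=g\circ\chi$. Lagrange's formula for $g$ gives
$$P(x)=\sum_{j=0}^nP(y_j)\prod_{k\ne j}\frac{\chi(x)-\chi(y_k)}{\chi(y_j)-\chi(y_k)} .$$
For $x\in B_{R/2}$ we have $|x-y_k|\le4n|y_j-y_k|$. So (10) bounds each factor by $C_K(4n)^K$.

*Step 2: decay.* Factor $F-P=g_1\circ\chi_1$, normalized so that $\chi_1(0)=0$ and $\min_{|y|=R/2}|\chi_1(y)|=1$. Then $\chi_1(B_{R/2})$ contains the unit disc, and $|g_1|\le CM$ there by Step 1.

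By (10), $|\chi_1|\le\delta$ on $B_{2r}$. Thus $g_1$ has $n+1$ distinct zeros $\zeta_j$ with $|\zeta_j|\le\delta$. Dividing by their Blaschke factors and using the maximum principle, we find for $|\zeta|\le\delta$ that
$$|g_1(\zeta)|\le CM\prod_{j=0}^n\Big|\frac{\zeta-\zeta_j}{1-\bar\zeta_j\zeta}\Big|\le CM(3\delta)^{n+1}.$$
Therefore $\sup_{B_{2r}}|v-p|\le CM\delta^{n+1}$, and (2) finishes the proof. ∎

**Lemma 9.** There is an integer $L=L(K,n)\ge4$ such that, for all $p\in\mathcal P_n$, $z\in\mathbb Z^2$ and all sampling sizes,
$$\sup_{Q_L(z)}|p|\le2\max\big\{|\mu_j(p)|:\omega_j\subset\overline{Q_L(z)}\big\}.$$

*Proof.* Write $p=(\operatorname{Re}g)\circ\chi$, with $\chi(z)=0$ and $\min_{|y-z|=L}|\chi(y)|=1$. Then $\chi(B(z,L))$ contains the unit disc. By (10), $\chi(B(z,4L))$ lies in the disc of radius $C_K4^K$ about $0$. Equivalence of norms on real polynomials of degree at most $n$ gives
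$$\sup_{B(z,4L)}|p|\le C\sup_{B(z,L)}|p|,$$
with $C$ independent of $L$. By (3), the oscillation of $p$ on any cell of $\overline{Q_L(z)}$ is at most $CL^{-\alpha}\sup_{Q_L(z)}|p|$. Choose $L$ with $CL^{-\alpha}\le1/2$. ∎

### 3.2 Construction of the bases

Set $n=\lfloor2K\rfloor$, so that $s=(n+1)/K>2$. Take $L$ from Lemma 9 and put $r=4L$.

If $N<r$, then $N$ is bounded in terms of $K$. In that case $R_z=0$ satisfies (6), and the zero space serves for (c). The proof of (b) below applies unchanged.

Now let $N\ge r$. Define $\mathcal P_n$ using the coefficient that equals the reflected $A$ in $B(0,4N)$ and $I$ outside. In the original variables this space is independent of $H$ and $h$. It is spanned by $1$ and $2n$ further functions.

All the balls in Lemma 6 lie in $B(0,4N)$, so Proposition 8 verifies (8) with $W_z=\mathcal P_n$. This gives (9). Since $2n+1\le4K+1$, it proves (c).

*Proof of (a).* Let $|c|_z$ be the Euclidean norm of the data on the cells of $\overline{Q_L(z)}$. Define the least-squares fit
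$$R_zc=\operatorname*{argmin}_{p\in\mathcal P_n}|c-\mu(p)|_z .$$
By Lemma 9, $R_z$ is well defined and linear, $R_z\mu(p)=p$ for $p\in\mathcal P_n$, and $\sup_{Q_L(z)}|R_zc|\le2|c|_z$. Then (2) and (3) give
$$\|R_zc\|_{*,z}+[R_zc]_{C^\alpha(Q_1(z))}\le C|c|_z. \tag{11}$$
With $p_z$ from (9), we have $u-R_z\mu(u)=(u-p_z)-R_z\mu(u-p_z)$. Since $\mathcal L(u-p_z)=f$ on $B(z,r)$, estimate (3) gives
$$\sup_{Q_L(z)}|u-p_z|\le C\big(\|u-p_z\|_{B(z,r)}+\|f\|_{B(z,r)}\big).$$
Together with (11), (9) and (4), this proves (6). Lemma 5 now gives (a).

*Proof of (b).* Let $v=\sum_ic_i\psi_i$ and $m_j=\max\{|c_i|:\omega_i\subset\omega_j^L\}$, so that $\sum_jm_j^2\le C|c|^2$. By (7) and (11),
$$\|v\|_{H^1(\omega_j)}+[v]_{C^\alpha(\omega_j)}\le Cm_j .$$
Hence $\|v\|_{H^1(\Omega)}\le C|c|$.

Since $\mu_j(v)=c_j$, the function $v$ takes the value $c_j$ at some point of $\omega_j$. Averaging over a square of side $\delta\le1$ in $\omega_j$ containing that point gives
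$$|c_j|\le\delta^{-1}\|v\|_{\omega_j}+C\delta^\alpha m_j .$$
Take $\ell^2$ norms and choose $\delta=\delta(K)$ small. This yields $|c|\le C\|v\|$.

By Friedrichs' inequality, $C^{-1}N^{-2}|c|^2\le\|\nabla v\|^2\le C|c|^2$. Sparsity follows from the supports, and scaling back gives (b). ∎

## 4. Proof of Theorem 2

Let $m\ge4$ be an integer, fixed below in terms of $K$. Put $J=\lceil4\log_2(2N)\rceil$, $l=Jm$, and $S_k=Q_{km}(z)$. Let $X_z$ be the Hilbert space of all $v\in H^1(S_{J+1})$ with $\mathcal Lv\in L^2(S_{J+1})$, normed by
$$\|v\|_{X_z}^2=4^{-J}\|v\|^2_{H^1(S_{J+1})}+\sum_{k=1}^{J+1}4^{-k}\|\mathcal Lv\|_{S_k}^2 .$$
By (3), the map sending $v\in X_z$ to its data on the cells of $\overline{S_J}$ is continuous. Let $R_z$ be its Moore–Penrose inverse. Then $v=u-R_z\mu(u)$ is the orthogonal projection of $u$ onto the kernel of the data map. So $\|v\|_{X_z}\le\|u\|_{X_z}$, and $v$ has a zero in every cell of $\overline{S_J}$.

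Let $M_k=\sup_{S_k}|v|$. For $k<J$, apply (3) with $2R=m$ about the center of each cell of $\overline{S_k}$. Because of the zeros,
$$M_k\le Cm^{-\alpha}\big(M_{k+1}+m^{1/2}\|\mathcal Lv\|_{S_{k+1}}\big).$$
Fix $m$ so that $Cm^{-\alpha}\le1/4$. By (3) we also have $M_J\le C(\|v\|_{S_{J+1}}+\|\mathcal Lv\|_{S_{J+1}})$. Iteration and the Cauchy–Schwarz inequality give
$$M_1\le C4^{-J}\|v\|_{S_{J+1}}+C\sum_{k=2}^{J+1}4^{-k}\|\mathcal Lv\|_{S_k}\le C\|v\|_{X_z}.$$
With (2), this shows $\|v\|_{*,z}\le C\|u\|_{X_z}$. Finally, by (4),
$$\sum_z\|u\|^2_{X_z}\le C\Big(4^{-J}J^3N^4+\sum_{k\ge1}4^{-k}k^3\Big)\|f\|^2\le C\|f\|^2 .$$
So (6) holds, and Lemma 5 applies. ∎

## 5. Proof of Theorem 3

Take $r=2\sqrt d$ in Lemma 6. For a ball $B$, let $\mathcal H(B)$ be the Hilbert space of $A$-harmonic functions in $H^1(B)$ modulo constants, with norm $\|\nabla\cdot\|_B$. Singular values are denoted by $\sigma_1\ge\sigma_2\ge\cdots$.

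### 5.1 Part (a)

The restriction map $T:\mathcal H(B_{2R})\to\mathcal H(B_R)$ satisfies
$$\sigma_j(T)\le C_2j^{-1/d}. \tag{12}$$
Indeed, if $v$ is orthogonal to the constants and to the next $j-1$ Neumann eigenfunctions of the Laplacian on $B_{2R}$, then $\|v\|_{B_{2R}}\le CRj^{-1/d}\|\nabla v\|_{B_{2R}}$. Now apply (2) and the min–max principle.

The restriction $T^{(k)}:\mathcal H(D_k)\to\mathcal H(D_0)$ is a product of $k$ such maps. The quantity $\sigma_1\cdots\sigma_n$ is the norm of the $n$-th exterior power, so it is submultiplicative. Using $n!\ge(n/e)^n$, we get
$$\sigma_n(T^{(k)})\le\Big(\prod_{j\le n}\sigma_j(T^{(k)})\Big)^{1/n}\le\big(C_2(e/n)^{1/d}\big)^k\le2^{-2dk}$$
for some $n=n(d,K)$ *independent of $k$*. So there is a space $W^{(k)}\subset\mathcal H(D_0)$ of dimension less than $n$ that approximates every $v\in\mathcal H(D_k)$ on $D_0$ with error at most $2^{-2dk}\|\nabla v\|_{D_k}$.

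Let $W_z$ be spanned by the constants and by the spaces $W^{(2^j)}$ with $1\le2^j\le k_*$. Since $k_*\le\log_2(2N)$, we have $\dim W_z\le C\Lambda$.

If $2^j\le k<2^{j+1}$, a function in $\mathcal H(D_k)$ restricts to $\mathcal H(D_{2^j})$ with no larger norm. Also $2^{-2d\cdot2^j}\le2^{-dk}$. So (8) holds with $s=d>1+d/2$, and Lemma 6 proves (a).

### 5.2 Part (b)

Let $m=\lceil\Lambda\rceil$, and note that $Q_1(z)\subset B(z,r/2)$. Enlarge $W_z$ by the following $2m$ functions:

* the first $m$ Dirichlet eigenfunctions of $\mathcal L$ on $D_0$;
* the first $m$ left singular vectors of the restriction $\mathcal H(D_0)\to\mathcal H(B(z,r/2))$.

On $D_0$, write $u-p_z=w_{z,0}+v$, where $v$ is $A$-harmonic. The $(m+1)$-st Dirichlet eigenvalue is at least $cm^{2/d}$. So the eigenfunctions approximate $w_{z,0}$ with energy error at most $Cm^{-1/d}\|f\|_{D_0}$. By (12), the singular vectors approximate $v$ on $B(z,r/2)$ with energy error at most
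$$Cm^{-1/d}\big(\|\nabla(u-p_z)\|_{D_0}+\|f\|_{D_0}\big).$$
By Poincaré's inequality, (9), (4) and (5), the glued space has energy error at most $Cm^{-1/d}\|f\|$.

Return to the original variables. Apply this construction, with the same $m$, on the coarser mesh of size $1/N'$, where $N'=\lfloor c_0Nm^{-1/d}\rfloor$. The dimension is at most $Cm(2N')^d$, which is at most $N^d$ for small $c_0$. The supports have diameter at most $Cm^{1/d}H$. The energy error is at most $Cm^{-1/d}\|\mathcal Lu\|/N'\le CH\|\mathcal Lu\|$. If $N'=0$, then $N$ is bounded and the zero space suffices.

### 5.3 Small contrast

It suffices to verify (8) with $\dim W_z\le C$. Then §5.2 applies with $m=1$.

Let $K=1+\varepsilon$. Let $X$ be the space of ordinary harmonic functions of finite energy on the unit ball, modulo constants, with energy norm $|\cdot|$. For $v\in\mathcal H(D_k)$, let $v^\Delta$ be the harmonic function with the same trace. Testing with $v-v^\Delta$ gives
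$$\|\nabla(v-v^\Delta)\|_{D_k}\le\varepsilon\|\nabla v\|_{D_k}.$$
So $v\mapsto v^\Delta$, followed by an isometric rescaling, identifies $\mathcal H(D_k)$ with $X$ and changes norms by a factor in $[1-\varepsilon,1]$.

Under these identifications, restriction from $D_{k+1}$ to $D_k$ becomes an operator $T_k$ on $X$ with $\|T_k-T_\Delta\|\le\varepsilon/(1-\varepsilon)$. Here $T_\Delta$ multiplies homogeneous harmonic polynomials of degree $j$ by $2^{1-d/2-j}$.

Split $X=X_1\oplus X_2$ orthogonally, where $X_1$ consists of the degrees $1$ and $2$. Put $\sigma=2^{-1-d/2}$ and assume $\varepsilon/(1-\varepsilon)\le\sigma/20$. Then
$$|(T_kx)_1|\ge\sigma\big(|x_1|-\tfrac1{20}|x|\big),\qquad|(T_kx)_2|\le\sigma\big(\tfrac12|x_2|+\tfrac1{20}|x|\big).$$
Consequently, $T_k$ maps each of the cones $\mathcal C_\theta=\{|x_2|<\theta|x_1|\}$, $\theta\in\{\frac12,1\}$, into itself. For $x\notin\mathcal C_1$ we have $|(T_kx)_2|\le\frac35\sigma|x_2|$.

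Set $Y_{k_*}=X_1$ and $Y_k=T_kY_{k+1}$. Then $Y_k\setminus\{0\}\subset\mathcal C_{1/2}$ and $\dim Y_k=\dim X_1$. So $Y_0$ projects bijectively onto $X_1$.

Given $x\in X$, choose $y\in Y_k$ such that $e=T_0\cdots T_{k-1}(x-y)$ has $e_1=0$. By invariance, neither $x-y$ nor any intermediate image lies in $\mathcal C_1$. Thus $|e|\le(\frac35\sigma)^k|(x-y)_2|$. Moreover,
$$|y_1|-|x|\le|(x-y)_1|\le|(x-y)_2|\le|x|+\tfrac12|y_1|,$$
which gives $|y_1|\le4|x|$ and $|(x-y)_2|\le3|x|$.

Hence (8) holds for the space corresponding to $Y_0$, with $2^{-s}=\frac35\sigma$. This exponent satisfies $s>1+d/2$. ∎

## 6. Proof of Theorem 4

The idea is to turn a rapidly oscillating solution into a slowly oscillating one with little growth in amplitude. The slow solution can then be cut off using a very small source term.

We use coordinates $(x,y,t)$ on $\mathbb R^3$, and the norm
$$[\![g]\!]^2=\int_{\mathbb R}\sup_{x,y}|g(x,y,t)|^2\,dt .$$
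Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For vectors $\tau$ and $\xi\neq0$, put
$$E[\tau,\xi]=\frac{\tau\otimes\xi+\xi\otimes\tau}{|\xi|^2}-\frac{\tau\cdot\xi}{|\xi|^4}\,\xi\otimes\xi .$$
This matrix is symmetric, maps $\xi$ to $\tau$, and has norm at most $3|\tau|/|\xi|$.

### 6.1 Lowering the frequency

**Lemma 10.** There are an integer $b\ge3$, numbers $T>0$ and $1\le M\le\frac12b^{3/2}$, a smooth symmetric uniformly elliptic $A_*$, and a smooth $A_*$-harmonic function $U_*$ on $\mathbb R^3$ with the following properties. Both $A_*$ and $U_*$ are $2\pi b$-periodic in $x$ and $y$. We have $A_*=I$ for $t\notin(0,T)$, and
$$U_*=e^t\sin x\quad(t\le0),\qquad U_*=Me^{(t-T)/b}\sin(y/b)\quad(t\ge T).$$

*Proof. Step 1: changing direction.* Let $w=e^t(\sin x+\theta(t)\sin y)$, where $\theta$ is smooth, $0\le\theta\le1$, and $|\theta'|+|\theta''|\le\varepsilon\le1/4$. Then
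$$\nabla\cdot(\nabla w+\tau)=0,\qquad\tau=(\theta''+2\theta')e^t\cos y\;e_2 .$$
Where $\theta\ge1/4$, the matrix $E_1=\theta^{-1}(\theta''+2\theta')\,e_2\otimes e_2$ maps $\nabla w$ to $\tau$. Where $\theta\le1/2$, we have $e^{-t}|\nabla w|\ge1-|\theta+\theta'|\ge1/4$, and $E_2=E[\tau,\nabla w]$ does the same. The matrix
$$E=\big(1-\zeta(4\theta-1)\big)E_1+\zeta(4\theta-1)E_2$$
is smooth, satisfies $|E|\le C\varepsilon$, and vanishes where $\theta$ is locally constant. The function $w$ is $(I+E)$-harmonic. Fix $\varepsilon$ so that $|E|\le1/2$.

First let $\theta$ rise from $0$ to $1$. Then exchange the roles of $x$ and $y$, and let the coefficient of $\sin x$ fall from $1$ to $0$. We obtain an absolute constant $T_0$, a smooth coefficient $B$ equal to $I$ for $t\notin(1,T_0)$, and a $B$-harmonic function $w$ with
$$w=e^t\sin x\quad(t\le1),\qquad w=e^t\sin y\quad(t\ge T_0).$$

*Step 2: stretching.* Let $S=\operatorname{diag}(1,b,1)$. For $t\le T_0$ put $U_*=w(x,y/b,t)$. For $1\le t\le T_0$ put $A_*=SB(x,y/b,t)S$. For $t\le1$, the function $U_*$ does not depend on $y$. There we may take $A_*=\operatorname{diag}(1,a_{22}(t),1)$, with $a_{22}$ rising smoothly from $1$ to $b^2$ on $[0,1]$.

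*Step 3: slowing down.* Choose $T$ and a smooth function $s(t)$ such that

* $s=1$ for $t\le T_0$, and $s=b$ for $t\ge T$;
* $0\le s'\le4/5$ everywhere, and $s'=4/5$ on $[T_0+1,T-1]$.

For $t\ge T_0$ define
$$U_*=\exp\Big(T_0+\int_{T_0}^t\frac{dt'}{s(t')}\Big)\sin(y/b),\qquad A_*=\operatorname{diag}\Big(1,\frac{b^2(1-s')}{s^2},1\Big).$$
Since $\partial_t^2U_*=(1-s')s^{-2}U_*$, the equation holds. The middle entry of $A_*$ lies in $[1/5,b^2]$ and equals $1$ for $t\ge T$. The amplitude at $t=T$ satisfies $M\le e^{T_0+2}b^{5/4}$. As $T_0$ does not depend on $b$, this is at most $\frac12b^{3/2}$ for large $b$. ∎

Let $K_1\ge2$ be an ellipticity constant for $A_*$. Call a coefficient on $\mathbb R^3$ *admissible* if it is smooth and symmetric, is periodic in $x$ and $y$, has ellipticity constant $K_1$, and equals $I$ outside some slab $0\le t\le Z$.

**Lemma 11.** For every integer $m\ge0$ there are an admissible $A_m$ with $\|A_m\|_{C^1}\le C$ and a smooth function $U_m$, both $2\pi b^m$-periodic in $x$ and $y$, with the following properties. We have $U_m=e^t\sin x$ for $t\le0$, $U_m=0$ for large $t$, and
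$$[\![\nabla\cdot A_m\nabla U_m]\!]\le C2^{-m},\qquad[\![U_m]\!]+[\![\nabla U_m]\!]\le Cb^{2m}.$$
Here $C$ is an absolute constant.

*Proof.* Let $t_k=T(b^k-1)/(b-1)$. For $0\le k<m$ and $t_k\le t\le t_{k+1}$, use the coefficient and the solution
$$A_*\big(b^{-k}(x,y,t-t_k)\big),\qquad M^kU_*\big(b^{-k}(x,y,t-t_k)\big),$$
with the first two coordinate directions exchanged when $k$ is odd. Set $A_m=I$ elsewhere. By Lemma 10 the pieces join smoothly.

For $t\ge t_m$, the solution continues as $M^me^{(t-t_m)/b^m}$ times $\sin(x/b^m)$ or $\sin(y/b^m)$. Multiply it there by $\zeta((t-t_m)/b^m)$.

The residual is at most $CM^mb^{-2m}$ and is supported in a slab of thickness $b^m$. Its norm is therefore at most $CM^mb^{-3m/2}\le C2^{-m}$. For $t\ge0$ we have $|U_m|+|\nabla U_m|\le CM^m$, with support in $t\le Cb^m$. This gives the second bound. ∎

### 6.2 Transfer to the cube and to scalar coefficients

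Set $(x,y,t)=(x_1,x_2,x_3-\lfloor N/2\rfloor)$. If $d>3$, extend coefficients by an identity block, and let all functions be constant in the extra variables.

Choose $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$, with $\eta=1$ on $[N/8,7N/8]^d$, and with $|\nabla^j\eta|\le CN^{-j}$ for $j=1,2$. From
$$\mathcal L(\eta U)=\eta\mathcal LU-2A\nabla\eta\cdot\nabla U-U\,\nabla\cdot(A\nabla\eta)$$
we obtain
$$\|\mathcal L(\eta U)\|\le N^{(d-1)/2}\Big([\![\mathcal LU]\!]+CN^{-1}\|A\|_{C^1}\big([\![U]\!]+[\![\nabla U]\!]\big)\Big). \tag{13}$$

Let $\Sigma_l$ be the union of the cells in $[N/4,3N/4]^d$ that lie in the layer $-l-1\le t\le-l$. For $N\ge16$ and $l\le N/8$, it contains at least $(N/4)^{d-1}$ cells.

To pass to scalar coefficients we use the theorem of Marino and Spagnolo [MS]:

> There is $K_0=K_0(d,K_1)$ such that every symmetric $A$ with ellipticity constant $K_1$ is a $G$-limit of scalar coefficients $K_0^{-1}\le a_\nu\le K_0$. That is, for each $f\in L^2(\Omega)$, the Dirichlet solutions $\mathcal L_\nu^{-1}f$ converge to $\mathcal L^{-1}f$ weakly in $H_0^1(\Omega)$, and hence strongly in $L^2(\Omega)$.

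### 6.3 Part (a)

Let $m$ be the largest integer with $(2b^2)^m\le N$, and put $\gamma=\log2/\log(2b^2)$. Then $b^{2m}/N\le2^{-m}\le2N^{-\gamma}$. Take $A=A_m(2\pi\,\cdot)$ and $u=\eta\,U_m(2\pi\,\cdot)$. By (13),
$$\|\mathcal Lu\|\le CN^{(d-1)/2-\gamma}. \tag{14}$$

On all cells within $l$ layers of $\Sigma_l$ we have $u=e^{2\pi t}\sin2\pi x$. This function is odd in $x$ about the center of each cell, so its data on these cells vanish for every $h$. Hence every recovery with $l$ layers vanishes on $\Sigma_l$, and its error is at least
$$\|\nabla u\|_{\Sigma_l}\ge ce^{-2\pi l}N^{(d-1)/2}. \tag{15}$$
After scaling back, (14) and (15) prove (a) for the matrix coefficient $A$.

For scalar coefficients, write $\mu_j(v)=\int v\phi_j$, where $\phi_j\in L^2$ because $h>0$. Put
$$u_\nu=\mathcal L_\nu^{-1}\Big(\mathcal Lu+\sum_jc_j^\nu\phi_j\Big),$$
with $c^\nu$ chosen so that $\mu(u_\nu)=\mu(u)$. The positive definite matrices $(\int\phi_i\mathcal L_\nu^{-1}\phi_j)$ have a positive definite limit, and $\mu(\mathcal L_\nu^{-1}\mathcal Lu)\to\mu(u)$. Therefore $c^\nu\to0$.

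It follows that $\mathcal L_\nu u_\nu\to\mathcal Lu$ in $L^2$ and $u_\nu\rightharpoonup u$ in $H_0^1$. By weak lower semicontinuity, (14) and (15) hold for $a_\nu$ and $u_\nu$, up to a factor $2$, when $\nu$ is large. The data are unchanged, so (a) follows. ∎

### 6.4 Part (b)

For a cell $Q$, let $\langle v,w\rangle_Q=\int_Q(v-v_Q)(w-w_Q)$, where $v_Q$ is the mean of $v$ on $Q$. Let $|\cdot|_Q$ be the associated seminorm.

**Lemma 12.** For all $\varepsilon>0$ and $j\ge0$ there are an admissible $A$ and smooth functions $u_1,\dots,u_j$ on $\mathbb R^3$, with a common integer period in $x$ and $y$, such that:

1. each $u_i$ vanishes for large $t$, $[\![u_i]\!]+[\![\nabla u_i]\!]<\infty$, and $[\![\mathcal Lu_i]\!]\le\varepsilon$;
2. on every cell $Q$ of the layer $-1\le t\le0$, the $u_i$ are orthogonal for $\langle\cdot,\cdot\rangle_Q$, and $|u_i|_Q\ge1$.

*Proof.* For $j=0$ take $A=I$. Suppose the statement holds for $j$, with period $P$. Choose $Z\ge0$ such that $A=I$ and all $u_i$ vanish for $t\ge Z$. We shall change $A$ only where $t>Z$, which does not affect $u_1,\dots,u_j$.

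*Step 1: a new solution.* For $k\ge1$ let $q_k=e^{2\pi kt}\sin2\pi kx$. On the cylinder $(\mathbb R/P\mathbb Z)^2\times\mathbb R$, the Lax–Milgram lemma gives $w_k$ with $\nabla w_k\in L^2$ and
$$\mathcal Lw_k=\nabla\cdot((A-I)\nabla q_k).$$
So $q_k+w_k$ is smooth and $A$-harmonic.

On each of the ends $t\le0$ and $t\ge Z$, the function $w_k$ is harmonic with finite energy. By Fourier expansion, it is a constant plus a function that has zero mean in $(x,y)$ and decays exponentially with all its derivatives. Normalize the constant at $t=-\infty$ to be zero.

The conditions $\langle v,u_i\rangle_Q=0$, for all $i\le j$ and all cells of the layer, are only $jP^2$ linear conditions on a periodic function $v$. So they are satisfied by some
$$v=\sum_{k\le k_0}c_k(q_k+w_k),\qquad c_{k_0}\ne0 .$$
This function is unbounded, hence not constant. A solution of an elliptic equation with smooth coefficients on a connected domain vanishes identically if it vanishes on an open set [Ar]. So $v$ is not constant on any cell. After multiplying $v$ by a constant, $|v|_Q\ge1$ on all $P^2$ cells of one period of the layer.

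*Step 2: removing the lower modes.* Put $\kappa=2\pi k_0$. For $t\ge Z$ write $v=c_{k_0}q_{k_0}+g$. Here $g$ is harmonic, its mean in $(x,y)$ is a constant $g_0$, and $|g|+|\nabla g|=o(e^{\kappa t})$ as $t\to\infty$.

For $Z'>Z$, put $\zeta_1(t)=\zeta(t-Z')$ and replace $v$ on $t\ge Z$ by $\hat v=c_{k_0}q_{k_0}+\zeta_1g$. There $\Delta\hat v=\zeta_1''g+2\zeta_1'\partial_tg$, which has mean $\zeta_1''g_0$ in $(x,y)$. With $\nabla_\perp$ and $\Delta_\perp$ acting on the torus, define
$$\tau=-\Big(\nabla_\perp\Delta_\perp^{-1}\big(\Delta\hat v-\zeta_1''g_0\big),\ \zeta_1'g_0\Big).$$
This field is smooth, is supported in $Z'\le t\le Z'+1$, and satisfies $\nabla\cdot\tau=-\Delta\hat v$.

The operator $\nabla_\perp\Delta_\perp^{-1}$ has an integrable kernel, so $\sup|\tau|=o(e^{\kappa Z'})$ as $Z'\to\infty$. On the other hand, $|\nabla q_{k_0}|=\kappa e^{\kappa t}$ everywhere. Thus for large $Z'$ we have $\nabla\hat v\ne0$ and $|E[\tau,\nabla\hat v]|\le1/2$ on this slab. Set $A=I+E[\tau,\nabla\hat v]$ there. Then $\hat v$ is $A$-harmonic.

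*Step 3: cutting off.* Let $Z''=Z'+1$, and put $u_{j+1}=\hat v$ for $t\le Z''$. For $t\ge Z''$ put
$$A=A_m\big(\kappa(x,y,t-Z'')\big),\qquad u_{j+1}=c_{k_0}e^{\kappa Z''}U_m\big(\kappa(x,y,t-Z'')\big).$$
The pieces join smoothly, $A$ is admissible, and $b^mP$ is a common period. By Lemma 11, $[\![\mathcal Lu_{j+1}]\!]\le C'2^{-m}$ with $C'$ independent of $m$. Choose $m$ so that this is at most $\varepsilon$. ∎

Apply Lemma 12 with $j=J+1$, and put $f_i=\mathcal L(\eta u_i)$. By (13), for all sufficiently large $N$,
$$0<\|f_i\|\le2\varepsilon N^{(d-1)/2}\qquad(1\le i\le J+1).$$
Set $\delta=(J+1)^{-1/2}(N/4)^{(d-1)/2}$. By [MS], choose a scalar coefficient $a_\nu$ such that $u_i'=\mathcal L_\nu^{-1}f_i$ satisfies $\|u_i'-\eta u_i\|\le\delta/2$ for all $i$.

Now let $V$ have dimension at most $J$ on each cell. The squared distances of $J+1$ orthonormal vectors from a subspace of dimension at most $J$ sum to at least $1$. Therefore
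$$\sum_{i=1}^{J+1}\inf_{v\in V}|u_i-v|_Q^2\ge1\qquad\text{for each cell }Q\subset\Sigma_0 .$$
Sum over these cells, on which $\eta=1$. For some $i$ we obtain
$$\inf_{v\in V}\Big(\sum_{Q\subset\Sigma_0}|\eta u_i-v|_Q^2\Big)^{1/2}\ge\delta .$$
The same holds for $u_i'$ with $\delta/2$ in place of $\delta$. Poincaré's inequality on each cell now gives
$$\inf_{v\in V}\|\nabla(u_i'-v)\|\ge c\delta\ge\frac{c'}{\varepsilon\sqrt{J+1}}\,\|\mathcal L_\nu u_i'\|,$$
where $c'>0$ depends only on $d$. Taking $\varepsilon=c'/(\Gamma\sqrt{J+1})$ at the outset and scaling back proves (b). ∎

## References

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

[AL] M. Avellaneda, F.-H. Lin, Un théorème de Liouville pour des équations elliptiques à coefficients périodiques, *C. R. Acad. Sci. Paris* 309 (1989).

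[AN] G. Alessandrini, V. Nesi, Univalent σ-harmonic mappings, *Arch. Ration. Mech. Anal.* 158 (2001).

[Ar] N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, *J. Math. Pures Appl.* 36 (1957).

[B] L. Bers, *Theory of Pseudo-Analytic Functions*, New York University, 1953.

[BL] I. Babuška, R. Lipton, Optimal local approximation spaces for generalized finite element methods with application to multiscale problems, *Multiscale Model. Simul.* 9 (2011).

[BM] I. Babuška, J. M. Melenk, The partition of unity method, *Int. J. Numer. Methods Eng.* 40 (1997).

[CH] Y. Chen, T. Y. Hou, Multiscale elliptic PDEs upscaling and function approximation via subsampled data, arXiv:2010.04199.

[GGS] L. Grasedyck, I. Greff, S. Sauter, The AL basis for the solution of elliptic problems in heterogeneous media, *Multiscale Model. Simul.* 10 (2012).

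[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[HaP] M. Hauck, D. Peterseim, Super-localization of elliptic multiscale problems, *Math. Comp.* 92 (2023).

[HeP] P. Henning, D. Peterseim, Oversampling for the multiscale finite element method, *Multiscale Model. Simul.* 11 (2013).

[HMP] M. Hauck, C. Ma, D. Peterseim, Local approximation of $A$-harmonic functions and the super-localization conjecture, arXiv:2610.25230.

[KLP] S. Krymskii, A. Logunov, F. Pagano, Eigenfunctions with double exponential rate of localization, arXiv:2501.15354.

[LW] P. Li, J. Wang, Counting dimensions of $L$-harmonic functions, *Ann. of Math.* 152 (2000).

[Ma] C. Ma, A unified framework for multiscale spectral generalized FEMs and low-rank approximations to multiscale PDEs, *Found. Comput. Math.* 26 (2026).

[Mi] K. Miller, Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with Hölder continuous coefficients, *Arch. Ration. Mech. Anal.* 54 (1974).

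[MP] A. Målqvist, D. Peterseim, Localization of elliptic multiscale problems, *Math. Comp.* 83 (2014).

[MS] A. Marino, S. Spagnolo, Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}D_j)$ con operatori $\sum D_j(\beta D_j)$, *Ann. Scuola Norm. Sup. Pisa* 23 (1969).

[O] H. Owhadi, Multigrid with rough coefficients and multiresolution operator decomposition from hierarchical information games, *SIAM Rev.* 59 (2017).

[OZ] H. Owhadi, L. Zhang, Metric-based upscaling, *Comm. Pure Appl. Math.* 60 (2007).

[OZB] H. Owhadi, L. Zhang, L. Berlyand, Polyharmonic homogenization, rough polyharmonic splines and sparse super-localization, *ESAIM Math. Model. Numer. Anal.* 48 (2014).

[P] A. Pliś, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, *Bull. Acad. Polon. Sci.* 11 (1963).

[Y] C. Ye, An order-one lower bound on the error of scalable generalized multiscale finite element space constructions, arXiv:2607.13888.
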